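# The limits of Courcelle's theorem: a dichotomy for arbitrary predicates and a Lindström theorem for CMSO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which predicates can be added to counting monadic second-order logic (CMSO) while keeping model checking polynomial on graphs of bounded treewidth or clique-width. The predicate is arbitrary, and the logic may apply it to designated regions of the input. The extension is tractable exactly when two basic tests for the predicate are tractable and its Myhill–Nerode index across small cuts grows more slowly than every iterated logarithm. We deduce a Lindström-type theorem: on these graphs, CMSO is the strongest tractable logic closed under Boolean connectives, set quantification and passage to induced subgraphs. The lower bounds use a strengthening of P ≠ NP, which we show is equivalent to this maximality statement. We also answer two questions of Gima on optimality predicates.

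## 1. Introduction

Every CMSO property can be decided in polynomial time on graphs of bounded treewidth [7] or clique-width [9], with an exponent independent of the formula. How much can be added to the logic before this fails?

**Previous results.** The question has been studied one extension at a time.

- Linear optimization can be added [1, 9].
- Gima [13] showed that one can add nested predicates "X is an optimal, or k-th best, solution of φ". He also showed that one external set variable in such a predicate makes model checking hard for the polynomial hierarchy.
- Cardinality comparisons [11] and distance comparisons [6] give NP-hard problems on trees.

Gima asks which functions can replace the minimum in his predicates, and whether min-max-min MSO problems are polynomial on bounded clique-width.

The known converses to Courcelle's theorem fix the logic and vary the graph class [10, 17, 20]. The general results I know that vary the logic concern decidability on words: the regular languages are maximal under suitable closure properties [3, 22]. Labai and Makowsky [18] showed that maximal logics of finite Hankel rank exist, without an explicit description.

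**What is new.** Theorem 1 classifies arbitrary predicates. Theorem 2 shows that CMSO is maximal. Theorem 3 and Proposition 12 answer Gima's two questions. The main step is to extract a definable matching from any predicate of large index, with no knowledge of its structure.

Several ideas come from earlier work. Our index is Bojańczyk's *sensitivity*, whose link to tree automata appears in [2]; see also [4]. Defining Myhill–Nerode equivalence inside the logic is the idea of [22]. We also use the number codes of Frick and Grohe [12] and adapt an argument of Karp [16].

## 2. Definitions and results

### Graphs

Graphs are finite and simple, and carry finitely many vertex colours (unary predicates).

The *cut-rank* ρ(A) of A ⊆ V(G) is the rank over GF(2) of the adjacency matrix between A and its complement. It is invariant under complementation, and ρ(A∩B), ρ(A∪B) ≤ ρ(A)+ρ(B). Adding one edge across the cut changes it by at most 1.

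A *decomposition* is a rooted binary tree with leaf set V(G). Write $V_t$ for the leaves below a node t. The *width* is $\max_t\rho(V_t)$, and the *rank-width* of G is the least width of a decomposition.

All results hold in each of two settings.

- **Dense:** $\mathcal C_w$ is the class of graphs of rank-width at most w.
- **Sparse:** $\mathcal C_w$ is the class of graphs of rank-width at most w with no $K_{w,w}$ subgraph.

A class lies in some $\mathcal C_w$ exactly when it has bounded clique-width [19] or bounded treewidth [14], respectively. Variables range over vertices and vertex sets. To use edge sets, pass to the incidence graph as usual.

### Predicates

An *assignment* on A ⊆ V(G) is a map $A\to\{0,1\}^k$, that is, a k-tuple of subsets of A. We write ab for the union of assignments with disjoint domains. A *query* Q associates with each graph G, over a fixed set of colours, an isomorphism-invariant set Q(G) of assignments on V(G). It ignores any further colours.

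Given two input colours R and S, a *region* is a set C∩S, where C is a component of G[R]. The logic CMSO[Q] extends CMSO by two kinds of atoms:

- $Q(\bar X)$, meaning $\bar X\in Q(G)$;
- $Q^{R,S}(x,\bar X)$, meaning that x lies in a region U and $\bar X|_U\in Q(G[U])$.

Regions are disjoint and fixed by the input, so this is a weak form of relativization. Some relativization is needed for our criterion. For example, "G is edgeless and |X|=|Y|" switches itself off as soon as the input has an edge. Without region atoms it yields only Presburger arithmetic on the sizes of colour classes.

A logic is *tractable* if each formula can be evaluated in polynomial time on each $\mathcal C_w$. The polynomial may depend on the formula and on w.

For assignments a, a′ on A, put

$$a\equiv_A a' \quad\text{if}\quad \big(ab\in Q(G)\iff a'b\in Q(G)\big)\text{ for all assignments } b \text{ on } V(G)\setminus A .$$

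The *index* $I_Q(w,n)$ is the largest number of classes of $\equiv_A$, over all $G\in\mathcal C_w$ with at most n vertices and all A with ρ(A) ≤ w.

Let $\exp_0(x)=x$ and $\exp_{c+1}(x)=2^{\exp_c(x)}$. A function r is *slow* if, for every c, we have $\exp_c(r(n))\le n$ for all large n. Thus log\* n is slow and log log log n is not.

The query Q is *slow* if $I_Q(w,\cdot)$ is slow for every w. It is *testable* if the two tests "$a\in Q(G)$?" and "$a\equiv_A a'$?" take polynomial time on each $\mathcal C_w$.

### The complexity hypothesis

An arbitrary predicate may be interesting only at widely spaced input sizes, so hardness must be stated accordingly.

A *scale* is an infinite set Λ ⊆ ℕ that is decidable in polynomial time from unary input. Put $\Lambda_e=\bigcup_{t\in\Lambda}[t,\exp_e(t)]$. Let $\mathrm{QBF}_\ell$ be the truth problem for Boolean formulas with ℓ quantifier blocks and a CNF or DNF matrix. We use encodings that can be padded to any greater length.

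A logic is *hard along Λ* on a class $\mathcal K$ if the following holds for all ℓ and e. There is a sentence θ such that the instances of $\mathrm{QBF}_\ell$ with length in $\Lambda_e$ reduce in polynomial time to model checking θ on $\mathcal K$. If $\Lambda_1$ is cofinite, this is ordinary hardness for every level of the polynomial hierarchy, which we call *PH-hardness*.

> **(H)** There is no scale Λ such that, for every e, SAT restricted to lengths in $\Lambda_e$ is in P.

Hypothesis (H) follows from the standard assumption that no polynomial-time algorithm decides SAT on infinitely many input lengths.

### The theorems

**Theorem 1 (dichotomy).** Let Q be any query.

(a) If Q is slow, then model checking for CMSO[Q] on $\mathcal C_w$ takes time $f(\varphi,w)\,n^{O(1)}$, counting each of the two tests as one step. The exponent is an absolute constant.

(b) Suppose that Q is not slow and that membership in Q is decidable in elementary time on each $\mathcal C_w$. Then CMSO[Q] is hard along some scale on some $\mathcal C_{w'}$. If, for some c and w, we have $\exp_c(I_Q(w,n))>n$ for all large n, then it is PH-hard.

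(c) Under (H), **CMSO[Q] is tractable if and only if Q is slow and testable.**

(d) Unconditionally, CMSO[Q] interprets all finite graphs in some $\mathcal C_{w'}$ if and only if $I_Q(w,\cdot)$ is unbounded for some w. In that case satisfiability on $\mathcal C_{w'}$ is undecidable.

In (d), an interpretation consists of fixed formulas δ(x) and η(x,y) defining vertices and edges. Parts (a) and (c) show that, under (H), polynomial time for each formula already implies an exponent independent of the formula.

Next we let the logic choose the subgraph. Define the query $Q^\downarrow$ by

$$(U,\bar X)\in Q^\downarrow(G)\iff \bar X|_U\in Q(G[U]).$$

A *hereditary logic* is a set of queries that contains the CMSO-definable ones and is closed under Boolean connectives, set quantification, substitution of variables, and $Q\mapsto Q^\downarrow$. No syntax is assumed.

**Theorem 2 (Lindström theorem).**

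(a) Either Q is CMSO-definable on every $\mathcal C_w$, or $Q^\downarrow$ is not slow. In the second case CMSO[$Q^\downarrow$] has undecidable satisfiability on some $\mathcal C_w$.

(b) Under (H), **every tractable hereditary logic has exactly the expressive power of CMSO on every $\mathcal C_w$.**

(c) If (H) fails, then so does the conclusion of (b).

The defining formula may depend on w. The dense case of Theorem 2(a,b) uses a recent preprint of Siebertz [21]. Nothing else in this paper depends on it.

Finally, we generalize Gima's predicates. A *selector* g maps each finite D ⊂ ℤ to a subset g(D) ⊆ D, in polynomial time when numbers are written in unary. The input supplies additive objectives $f(a)=\sum_v f_v(a(v))$ with integer values in unary. For a formula φ with free variables among $\bar X$, the new atom is

$$\bar X\in\mathrm{Arg}^g_f(\varphi)\iff \varphi(\bar X)\ \text{ and }\ f(\bar X)\in g\big(\{f(\bar Y):\varphi(\bar Y)\}\big).$$

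Let CMSO[g] be CMSO with these atoms, nested arbitrarily. It has no region atoms.

Let $r_g(n)$ be the largest number of distinct rows of a 0/1 matrix

$$\big([\,x+y\in g(D)\,]\big)_{x\in K,\ y\in L},\qquad K,L,D\subseteq[-n,n],\quad K+L\subseteq D.$$

**Theorem 3 (optimality predicates).** If $r_g$ is slow, then model checking for CMSO[g] on $\mathcal C_w$ is fixed-parameter tractable in the formula and w. Otherwise CMSO[g] is hard along some scale, already on coloured weighted paths. It is PH-hard there if, for some c, we have $\exp_c(r_g(n))>n$ for all large n.

In Theorems 1(a) and 3, the parameter dependence is computable whenever the thresholds in the definition of "slow" are computable.

## 3. The algorithm

Given $G\in\mathcal C_w$, compute a decomposition T of width at most w in time $O_w(n^3)$ [15].

An *automaton on T* has a finite set of states at each node. At each leaf it maps $\{0,1\}^k$ to states. At each inner node it maps pairs of child states to states. Some root states are accepting. It thus accepts a set of assignments on this one graph. Its *size* is the largest number of states at a node. We treat vertex variables as singleton sets.

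**Lemma 4.** Given automata of size at most s for the non-CMSO atoms of φ, one can build an automaton for φ of size at most $\exp_c(s)$, where c depends only on φ and w. The time is polynomial in n and $\exp_c(s)$.

*Proof.* Inclusion, colour, singleton and counting atoms have automata of constant size.

For "some vertex of X is adjacent to some vertex of Y", the state at t records whether such an edge lies inside $V_t$. It also records which neighbourhoods outside $V_t$ occur in $X\cap V_t$ and in $Y\cap V_t$. There are at most $2^w$ such neighbourhoods.

Negation complements the accepting states. Conjunction is a product. Existential quantification is a projection at the leaves followed by the subset construction. ∎

**Lemma 5.** Let $s=I_Q(w,n)$. Each Q-atom has an automaton of size at most $(w+3)s^w$. It can be built with a number of steps and tests polynomial in n and this bound.

*Proof.* Fix U ⊆ V(G). At node t, take as states the classes of $\equiv_{U\cap V_t}$ for Q on G[U]. There are at most s of them, since $G[U]\in\mathcal C_w$ and cut-rank does not increase in induced subgraphs.

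Replacing the assignment below a child by an equivalent one preserves the class at the parent. So transitions are well defined. We compute them bottom-up. Keep one representative of each class, form all unions of two child representatives, and sort the unions into classes by equivalence tests. Membership tests give the accepting states. Taking U = V(G) handles $Q(\bar X)$.

For $Q^{R,S}(x,\bar X)$, build this automaton for every region. Call a region *split at t* if it meets both $V_t$ and its complement. The component of G[R] containing a split region has an edge across the cut. Such edges from distinct components form an induced matching. Hence at most $\rho(V_t)\le w$ regions are split at t.

The state at t stores the states of all split regions and one of the following:

- x has not been seen;
- x has been seen, in a specified split region;
- x has been seen and the atom is already known to be true, or to be false.

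A region meeting both children of t is split at both. A region split at t is split at each child that it meets. So the child states determine the state at t. ∎

**Proof of Theorem 1(a).** The two lemmas give an automaton for φ of size at most $\exp_c(I_Q(w,n))$, with c = c(φ,w). If Q is slow, this is at most $n+O_{\varphi,w}(1)$. Build the automaton and run it. ∎

## 4. What a large index can encode

A *data word* is a word over a finite alphabet in which each position also carries a value. As a structure, it has the order, the letters, and the relation "same value". This section proves the following.

**Proposition 6.** Fix Q and w. There are constants w′ and c′ with the following property. Suppose that $G\in\mathcal C_w$, that ρ(A) ≤ w, and that $\equiv_A$ has r classes, with r sufficiently large. Then there is an m with $r\le\exp_{c'}(m)$ such that every data word with at most m values is interpreted in some $H\in\mathcal C_{w'}$.

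The CMSO[Q] interpretation depends only on Q and the alphabet. After an elementary-time computation on G, A and Q(G), the graph H can be built in time polynomial in |G| and the length of the word.

The difficulty is that the classes of $\equiv_A$ consist of arbitrary sets, scattered through the graph. We first give some of them single vertices as names.

### Step 1: naming sets by vertices

Let Y and Γ be finite linearly ordered sets, and order $\mathcal F\subseteq\Gamma^Y$ lexicographically. Call y ∈ Y *branching* if two members of $\mathcal F$ first differ at y. For such y, let ν(y) be the least $f\in\mathcal F$ such that some smaller member of $\mathcal F$ first differs from f at y.

**Lemma 7.** If Y′ is the set of branching positions, then $|\mathcal F|\le|\Gamma|^{|Y'|}$, and $\nu:Y'\to\mathcal F$ is injective.

*Proof.* Distinct members differ somewhere on Y′, which gives the bound.

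Suppose ν(y) = ν(z) = f with y < z. Let $f_y,f_z<f$ be members that first differ from f at y and at z, respectively. Then $f_z$ agrees with f up to and including y. So $f_y<f_z$, and these two first differ at y. Thus $f_z$ is a candidate for ν(y) smaller than f, a contradiction. ∎

If $\Gamma=\{0,1\}^k$, and both $\mathcal F$ and the order on Y are definable, then Y′ and ν are definable too.

### Step 2: a definable matching across the cut

Put B = V(G)∖A. Since r is large, both A and B have at least two vertices. Restrict a decomposition of G of width at most w to A and to B. This gives binary trees $T_A$ and $T_B$. The set of leaves below any of their nodes has cut-rank at most 2w in G.

Form a connected graph $G^+$ by adding to G the inner nodes and edges of both trees, and an edge between their roots. Let $A^+$ and $B^+$ be the vertex sets of the two trees. Use new colours to mark V(G), $A^+$, the roots and the left children. The left-to-right orders on A and on B are then MSO-definable.

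We apply Lemma 7 three times.

1. Let $\mathcal F_1$ consist of the least member of each class of $\equiv_A$. We obtain $A_1\subseteq A$ and an injection $\nu_1:A_1\to\mathcal F_1$, with $r\le2^{k|A_1|}$.

2. The *trace* of an assignment b on B is
$$\operatorname{tr}(b)=\{u\in A_1:\nu_1(u)\,b\in Q(G)\}.$$
Let $\mathcal F_2$ consist of the least assignment with each trace. The assignments $\nu_1(u)$ are pairwise inequivalent, so traces separate the points of $A_1$. Hence $|A_1|\le2^{|\mathcal F_2|}$. We obtain $B_1\subseteq B$ and an injection $\nu_2:B_1\to\mathcal F_2$, with $|\mathcal F_2|\le2^{k|B_1|}$.

3. Let $\mathcal F_3=\{\operatorname{tr}(\nu_2(v)):v\in B_1\}\subseteq\{0,1\}^{A_1}$. Distinct vertices v give distinct members. We obtain $A_2\subseteq A_1$ and an injection $\nu_3:A_2\to\mathcal F_3$, with $|B_1|\le2^{|A_2|}$.

For $u\in A_2$, let μ(u) be the unique $v\in B_1$ with $\operatorname{tr}(\nu_2(v))=\nu_3(u)$. Then $\mu:A_2\to B$ is injective, and r is bounded by an elementary function of $|A_2|$.

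Each step is definable from the preceding ones. So one fixed formula defines μ in $G^+$, using Q only on the subgraph G.

### Step 3: aligning the matching

For a node t of $T_A$ or $T_B$, let $W_t\subseteq V(G^+)$ consist of t and its descendants. Only one added edge leaves $W_t$, so its cut-rank in $G^+$ is at most 2w+1. The sets $W_t$, the sets $W_t\setminus\{t\}$ and the singletons give a decomposition of $G^+$ of width at most 2w+2.

**Lemma 8.** For some $m\ge\sqrt{\log_2\log_2|A_2|}$ there are vertices $a_1,\dots,a_m\in A_2$ and chains

$$\emptyset=D_0\subset\dots\subset D_m=A^+,\qquad \emptyset=E_0\subset\dots\subset E_m=B^+$$

of sets of cut-rank at most 4w+2 in $G^+$, such that $a_i\in D_i\setminus D_{i-1}$ and $b_i:=\mu(a_i)\in E_i\setminus E_{i-1}$.

*Proof.* Given p marked leaves of a binary tree, walk from the root to a leaf, always entering a child with at least half of the remaining marked leaves. Their number drops at least $\log_2p$ times. At each drop, select one marked leaf that is left behind. The selected leaves lie in distinct layers of a chain of sets $W_t$.

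Apply this to $A_2$ in $T_A$. Then apply it in $T_B$ to the images of the selected vertices. The two chains give two orders on the surviving pairs. By the Erdős–Szekeres theorem, the orders agree or are opposite on some m pairs, with m as stated.

Keep those pairs and the corresponding subchains. Enlarge the last sets of the subchains to $A^+$ and $B^+$. If the orders are opposite, replace the chain $\emptyset=F_0\subset\dots\subset F_m=B^+$ by $E_i=B^+\setminus F_{m-i}$. ∎

Steps 2 and 3 give $r\le\exp_{c'}(m)$ for a constant c′. All these objects can be found by brute force in elementary time.

### Step 4: passing m values through a graph of bounded width

Let the data word have length N and values in {1,…,m}. Take disjoint copies $G^+_0,\dots,G^+_N$ of $G^+$. For 1 ≤ i ≤ m and 1 ≤ j ≤ N, add a *link vertex* $z_{ij}$. Join it to $b_i$ in copy j−1 and to $a_i$ in copy j.

Give colour R to all copies of $G^+$, and colour S to all copies of G. If position j has value i, mark $z_{ij}$ with the letter at that position. Call the resulting graph H.

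*The interpretation.* The regions of H are exactly the copies of G. So region atoms define μ in all copies at once.

For link vertices, write z → z′ if μ maps the A-neighbour of z to the B-neighbour of z′. This relation consists exactly of the pairs $z_{ij}\to z_{i,j+1}$.

The positions of the word are the marked link vertices. Two of them have the same value exactly when they are connected by →, which MSO can express. Position z′ immediately follows z exactly when the A-neighbour of z and the B-neighbour of z′ lie in the same region. This defines the order.

*The width.* List the vertices of H in pieces. Start with $A^+$ in copy 0. Then, for j = 1,…,N and within that for i = 1,…,m, list the three pieces

$$E_i\setminus E_{i-1}\ \text{ in copy } j-1,\qquad \{z_{ij}\},\qquad D_i\setminus D_{i-1}\ \text{ in copy } j.$$

End with $B^+$ in copy N.

A prefix of this list splits at most two copies. It meets them in sets of the forms $A^+\cup E_i$ and $D_{i'}$. Edges at link vertices join consecutive pieces, and at most one of them leaves the prefix. So every prefix has cut-rank O(w).

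Decompose each piece by restricting the decomposition of $G^+$. Each resulting set has cut-rank O(w) in its copy and is incident with at most one link edge. Attach these trees along a path, in the order of the list. This is a decomposition of H of width O(w).

Every vertex outside the copies of G has degree at most 3. So any $K_{t,t}$ with t ≥ 4 lies inside one copy of G. Hence $H\in\mathcal C_{w'}$ in both settings, with w′ = O(w). This proves Proposition 6. ∎

## 5. The lower bound

The number m may be tiny. The codes of Frick and Grohe [12] compensate for any fixed number of logarithms.

**Lemma 9.** For all h and ℓ there are an MSO sentence θ and a polynomial-time map from instances Φ of $\mathrm{QBF}_\ell$ to data words, such that Φ is true exactly when its word satisfies θ. If $|\Phi|\le\exp_h(m)$, then the word has at most m values.

*Proof.* Let $\mathrm{code}_0(i)$ be one position with value i. If $i=2^{j_1}+\dots+2^{j_p}$ with distinct exponents, put

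$$\mathrm{code}_{d+1}(i)=\langle_{d+1}\ \mathrm{code}_d(j_1)\cdots\mathrm{code}_d(j_p)\ \rangle_{d+1}.$$

Brackets and other auxiliary letters have value 0. The word $\mathrm{code}_h(i)$ has length $O_h(\log^h(i+2))$. If $i<\exp_h(m)$, it uses only values below m.

Equality of coded numbers is definable by induction on d. At level 0 it is "same value". Two codes of level d+1 represent the same number when every immediate subcode of either has an equal immediate subcode in the other.

Number the variables of Φ from 0. Write out its matrix, replacing each literal by the level-h code of its variable, tagged with its sign and quantifier block. A first letter records the initial quantifier and the type of matrix.

A truth assignment to one block is a set of occurrences from that block that is closed under equality of codes. The sentence θ quantifies over ℓ such sets and evaluates the matrix. ∎

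**Proof of Theorem 1(b).** Choose w and c such that $\exp_c(I_Q(w,n))>n$ for infinitely many n. Call these n *good*, discarding finitely many so that Proposition 6 applies.

By brute force we can compute $I_Q(w,n)$, a pair (G,A) attaining it, and the data of Proposition 6. This takes time at most $\exp_d(n)$ for a constant d. Hence

$$\Lambda=\{\exp_d(n): n\text{ good}\}$$

is a scale.

Let Φ have length $N\in\Lambda_e$. In time polynomial in N, find the largest good n with $\exp_d(n)\le N$, together with its data. The resulting m satisfies

$$N\le\exp_{d+e}(n)\le\exp_{c+d+e}(I_Q(w,n))\le\exp_{c+c'+d+e}(m).$$

Apply Lemma 9 with h = c+c′+d+e. Encode the word in a graph $H\in\mathcal C_{w'}$ by Proposition 6, and translate θ through the interpretation. This is the required reduction.

If all large n are good, then $\Lambda_1$ is cofinite, because $\exp_d(n+1)\le\exp_{d+1}(n)$. ∎

**Proof of Theorem 1(c).** Sufficiency follows from (a). Conversely, suppose that CMSO[Q] is tractable. Both tests are defined by fixed formulas, so Q is testable. If Q were not slow, then (b) would put SAT on every $\Lambda_e$ in P, contrary to (H). ∎

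**Proof of Theorem 1(d).** Suppose that the index is unbounded. Then Proposition 6 interprets all data words in one $\mathcal C_{w'}$. Any graph is interpreted in a data word that lists its vertices and then its edges, using values as vertex names. Undecidability follows from Trakhtenbrot's theorem.

Suppose instead that the index is bounded for every w. By Lemmas 4 and 5, a formula η(x,y) has automata of some constant size s on graphs in $\mathcal C_w$. Consider two choices of $x\in V_t$, with y outside $V_t$. If they give the same state at t, then they have the same η-neighbours outside $V_t$. So all interpreted graphs have rank-width at most s. ∎

## 6. The Lindström theorem

We show that for $Q^\downarrow$ there is a gap: slow growth of the index already forces definability.

### Terms

We use the usual algebras of coloured graphs.

- In the dense setting, a *w-term* is a clique-width expression with w labels.
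- In the sparse setting, it builds a graph with at most w distinct named vertices, called *sources*. The constants are graphs consisting only of sources. The operations forget a name, permute the names, or glue two graphs along equally named sources. Gluing takes the union of edges and of colours. The resulting graphs have treewidth less than w.

We need the following form of "recognizability equals definability".

**Fact** ([5] for treewidth; [21, Theorem 1.1] for clique-width). Let P be a property of coloured graphs. Suppose that, for every w, the w-terms whose graph has P form a regular tree language. Then P is CMSO-definable on every $\mathcal C_w$.

Those papers construct bounded-width decompositions by MSO transductions, and the Fact is the standard consequence. The transductions retain the vertices, and hence their colours. CMSO can evaluate the finite syntactic algebra on the decomposition, since unbounded branching involves only associative and commutative operations. In the sparse setting, edge quantifiers can be eliminated [8].

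### A tree version of Karp's bound

A *context* is a term with one hole. It *distinguishes* two terms, with respect to a language $\mathcal T$, if exactly one of them gives a member of $\mathcal T$ when placed in the hole. *Height* counts the nodes on a longest branch.

Let N(h) be the number of classes of terms of height at most h under indistinguishability by contexts of height at most h. This function is nondecreasing.

**Lemma 10.** If a language $\mathcal T$ over a finite ranked alphabet is not regular, then $N(h)\ge\sqrt h$ for infinitely many h.

*Proof.* Choose a representative of least height in each of the N(h) classes. Define a tree automaton $\mathcal A_h$ whose states are these representatives. It accepts those that lie in $\mathcal T$. A transition applies the operation to its arguments and takes the representative of the result. If the result has height above h, the transition is arbitrary.

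On a term of height at most h, a run amounts to replacing subterms by representatives from the bottom up. No replacement increases the height. So each replacement takes place in a context of height at most h and preserves membership in $\mathcal T$. Thus $\mathcal A_h$ is correct up to height h.

Suppose that $N(h+1)^2\le h$ for all large h. Then the product of $\mathcal A_h$ and $\mathcal A_{h+1}$ has at most h states. If the two automata disagreed on some term, pumping would give such a term of height at most h. But both are correct there. So all $\mathcal A_h$ with large h accept the same language, which must be $\mathcal T$. ∎

### Proof of Theorem 2(a)

Regard the k arguments of Q as extra colours, so that Q becomes a graph property P. Suppose that P is not CMSO-definable on one of the classes $\mathcal C_w$. By the Fact, its language of w-terms is not regular for some w. By Lemma 10, for infinitely many h there are at least $\sqrt h$ terms that are pairwise distinguished by contexts, with all terms and contexts of height at most h.

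We will place many of these terms and contexts in one graph. First we make them compatible by sorting them into *kinds*.

- **Dense setting.** All terms have the same kind. The kind of a context is the set of label pairs between which it adds edges inside its argument.
- **Sparse setting.** The kind of a term is its set J of source names, together with the coloured graph on J. For fixed J, a context acts by gluing one fixed graph to its argument along J. The kind of the context is the coloured graph that this fixed graph induces on J.

The number of kinds is bounded by a constant κ. Keep at least $\sqrt h/\kappa$ terms of one kind. On these, indistinguishability is the intersection of at most κ equivalences, one for each kind of context. So contexts of a single kind pairwise distinguish

$$m=\big\lceil(\sqrt h/\kappa)^{1/\kappa}\big\rceil$$

terms $s_1,\dots,s_m$. At most m² contexts $C_j$ are needed.

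We now build a graph G in which each $C_j[s_i]$ is the subgraph induced by the vertices of $s_i$ and $C_j$. Let A be the set of all vertices of the terms.

- **Dense setting.** Take disjoint copies of the vertices of all $s_i$ and all $C_j$. For each pair (i,j), insert the edges of $C_j[s_i]$. These prescriptions agree because the contexts have the same kind. The neighbourhood of a vertex of A outside A depends only on its label, so ρ(A) ≤ w. Each side is a disjoint union of graphs of rank-width at most w. Hence G has rank-width at most 2w.
- **Sparse setting.** Glue the graphs of all terms and all contexts along J. The induced subgraphs are as required because the kinds agree. Deleting J leaves a disjoint union of graphs of treewidth less than w. Hence G has treewidth less than 2w, and ρ(A) ≤ |J| ≤ w.

In both cases $G\in\mathcal C_{w'}$ for a constant w′ ≥ w.

Read the k extra colours of G as a fixed assignment $\bar X$, and let U∩A range over the vertex sets of the $s_i$. The contexts show that these m assignments are pairwise inequivalent for $Q^\downarrow$.

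The graph G has $O(m^22^h)$ vertices, and $h=m^{O(1)}$. So for infinitely many m,

$$I_{Q^\downarrow}\big(w',\ \exp_2(m)-1\big)\ge m.$$

Thus $Q^\downarrow$ is not slow. Undecidability follows from Theorem 1(d). ∎

### Proof of Theorem 2(b)

Let Q belong to a tractable hereditary logic. Regions are MSO-definable, so region atoms for $Q^\downarrow$ can be expressed using $Q^\downarrow$ itself. Hence every formula of CMSO[$Q^\downarrow$] defines a query of the logic. By Theorem 1(c), $Q^\downarrow$ is slow. Now apply (a). ∎

### Proof of Theorem 2(c)

Let Λ witness the failure of (H). Thin it greedily so that each element is more than twice the preceding one. It remains a scale witnessing the failure.

Extend CMSO by atoms |X| ∈ Λ. This logic is hereditary. It is stronger than CMSO on edgeless graphs, because Λ is not ultimately periodic. We show that it is tractable.

Fix φ and w. Given a large n-vertex graph, let t be the largest element of Λ that is at most n. The new atoms have automata of size t+2, obtained by counting up to t+1. So Lemma 4 evaluates φ in time polynomial in n and $\exp_e(t)$, for a constant e. If $n\ge\exp_e(t)$, this is polynomial in n.

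Otherwise $t\le n<\exp_e(t)$. Evaluating φ is a problem in the polynomial hierarchy. Take a polynomial-time algorithm that is correct for SAT on lengths in $\Lambda_{e+1}$. Use it to eliminate the quantifier blocks one at a time, as in the proof that P = NP implies P = PH.

All SAT instances in this argument have length $n^{O(1)}$, and can be padded to length at least n. For large t, their lengths therefore lie in $[t,\exp_{e+1}(t)]$, where the algorithm is correct. This evaluates φ in polynomial time. ∎

## 7. Optimality predicates

### Proof of Theorem 3

*The algorithm.* Let n be the input length, so that all partial sums of the objectives lie in [−n,n]. Suppose that φ has an automaton of size s. We build one of size at most $s\cdot r_g(n)$ for $\mathrm{Arg}^g_f(\varphi)$.

Add the partial sum of f to each state. This gives an automaton of size at most s(2n+1). Its reachable root states reveal the set D of values of solutions of φ. Compute g(D) and choose the accepting states accordingly.

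Now minimize the automaton. Delete unreachable states, and merge root states with the same verdict. Working downwards, merge two states if they lead to merged parent states with every state of the sibling. This takes polynomial time. The states left at t are the classes of $\equiv_{V_t}$ for the new atom.

To count them, fix a state q at t of the automaton for φ. Let K be the set of values of assignments on $V_t$ that reach q. Let L be the set of values of outside assignments that lead from q to acceptance. Then K+L ⊆ D.

Two assignments reaching q are equivalent for the new atom whenever their values give equal rows in the matrix of (K,L,D). So q accounts for at most $r_g(n)$ classes, as claimed.

By Lemma 4 and induction on nesting depth, each formula has an automaton of size at most $\exp_c(r_g(n))$, where c depends on the formula and w. It is built in time polynomial in n and this bound. If $r_g$ is slow, the algorithm is fixed-parameter tractable.

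*Hardness.* Choose K, L, D attaining $m=r_g(n)$, and let $x_1,\dots,x_m\in K$ give distinct rows. Encode a data word with at most m values as a coloured path, giving weight $x_i$ to each position with value i. Append one vertex of weight y for each y ∈ L, and one of weight d for each d ∈ D. Use a separate colour for each of these two groups.

Let f be total weight. Let φ(X) say that X is either a single D-vertex, or a pair consisting of a position and an L-vertex. Since K+L ⊆ D, the set of solution values is exactly D. So two positions u and u′ have the same value exactly when, for every L-vertex v,

$$\{u,v\}\in\mathrm{Arg}^g_f(\varphi)\iff\{u',v\}\in\mathrm{Arg}^g_f(\varphi).$$

This interprets the data word. The triple (K,L,D) can be found in time $2^{O(n)}$. The proof of Theorem 1(b) now applies, with this construction in place of Proposition 6. ∎

### Order statistics

**Corollary 11.** Let the selector g pick the j(|D|)-th smallest element of D, where 1 ≤ j(s) ≤ s. Put

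$$\Delta(n)=\max_{s\le n}\ \min\{j(s),\ s+1-j(s)\}.$$

Under (H), CMSO[g] is tractable if and only if Δ is slow.

*Proof.* It suffices to show that $\Delta(n)\le r_g(n)\le\Delta(2n+1)+1$.

For the lower bound, fix s ≤ n, and put j = j(s) and δ = min{j, s+1−j}. Take D = [1,s], K = [0,δ−1] and L = [j−δ+1, j]. Then K+L ⊆ D, and the matrix is a δ×δ permutation matrix.

For the upper bound, let z be the selected value. If row x is nonzero, then x+min L and x+max L both lie in D, and x+min L ≤ z ≤ x+max L. So there are at most min{j(|D|), |D|+1−j(|D|)} nonzero rows. Finally, |D| ≤ 2n+1. ∎

Gima's k-th best value has bounded Δ. Selecting the (log\*|D|)-th best value is still fixed-parameter tractable. Selecting the (log log log |D|)-th best value, or the median, is PH-hard.

### Min-max-min problems

Gima's second question has a short negative answer. It is closely related to the hardness of two comparisons on a universally quantified set, shown in [11].

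**Proposition 12.** There is a fixed MSO formula φ for which deciding

$$\exists X\,\big(|X|\le k_1\wedge\forall Y\,(|Y|\le k_2\to\exists Z\,(|Z|\le k_3\wedge\varphi(X,Y,Z)))\big)$$

is NP-hard on coloured trees of depth 3, with $k_1,k_2,k_3$ part of the input.

*Proof.* Take a CNF formula with variables 1,…,N. Give the root one child for each variable and one for each clause. Attach i leaves to the vertex of variable i. Give each clause vertex one child for each of its literals, and attach N−j leaves to a literal of variable j. Colours record the roles of vertices and the signs of literals.

Call X *valid* if it consists of some variable vertices, read as the true variables, and one literal from each clause. Call Y a *challenge* if it is the set of leaves attached to one variable vertex and one chosen literal, where the sign of the literal disagrees with the truth value of that variable vertex.

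For variable i and a literal of variable j, the challenge has size N+i−j. So the CNF formula is satisfiable exactly when some valid X has no challenge of size N.

Let φ say that X is valid and that Z = Y whenever Y is a challenge. Take $k_1$ to be the number of vertices, $k_2=N$ and $k_3=N-1$. ∎
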